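\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\res}{\mathfrak{r}}
\newcommand{\Lip}{\mathop{\mathrm{Lip}}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\bf\Large Convergence to equilibrium for time fractional\\[2pt]
gradient flows and its critical order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the \L ojasiewicz--Simon convergence theorem for gradient
flows with a fractional time derivative of order $\alpha$, without any
exponential tempering of the memory. Every bounded solution of a
semilinear system with analytic potential converges to a single
equilibrium if $0<\alpha<\alpha_*=1.5673\ldots$, and in particular in
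the whole subdiffusive range. For every $\alpha\in[\alpha_*,2)$ the
statement is false, already for a quartic potential in the plane and
a compactly supported source. For $\alpha<1$ the convergence can be
logarithmically slow. The proof combines a dissipation identity in
logarithmic time with a Lipschitz version of the \L ojasiewicz
inequality.
\end{abstract}

\section{Introduction and main results}
Let $\alpha\in(0,2)$, $N,m\ge1$, and let $\Omega\subset\R^N$ be a
bounded domain of class $C^2$. This paper concerns the behaviour as
$t\to\infty$ of $\R^m$-valued solutions of
\begin{align}
\partial_t^\alpha(u-u_0)-\Delta u+W_u(x,u)&=f,\quad t>0,\ x\in\Omega,
\nonumber\\
\mathcal Bu&=0,\quad t>0,\ x\in\partial\Omega,\label{P}\\
u|_{t=0}&=u_0,\quad x\in\Omega.\nonumber
\end{align}
Here $\mathcal B$ is the Dirichlet or the Neumann boundary operator,
and $W_u$ is the gradient in $u$ of a potential $W$, which need not be
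convex. The Riemann--Liouville derivative is
\[
\partial_t^\alpha w=\partial_t^2(g_{2-\alpha}*w),\qquad
g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},
\]
with $*$ the convolution on the positive halfline. A {\em bounded
solution} of (\ref{P}) is a function $u\in C([0,\infty);L_2(\Omega))
\cap L_\infty(\R_+\times\Omega)$ such that $g_\alpha*u$ takes values
in the domain of $\Delta$ under the boundary condition, and
\begin{equation}\label{mild}
u-\Delta(g_\alpha*u)=u_0+g_\alpha*\big(f-W_u(\cdot,u)\big).
\end{equation}
For $\alpha>1$ this corresponds to zero initial velocity. An {\em
equilibrium} is a bounded solution of $-\Delta\phi+W_u(x,\phi)=0$,
$\mathcal B\phi=0$. Spatially constant solutions of the Neumann problem
give the finite-dimensional systems
$\partial_t^\alpha(u-u_0)+\nabla W(u)=f$.

For $\alpha<1$, problem (\ref{P}) contains the time fractional
Allen--Cahn and Ginzburg--Landau equations, see \cite{DYZ,TYZ}. Orders
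between one and two occur in heat conduction with memory \cite{Pr}.
The large-time behaviour of nonlinear subdiffusion is well understood
when there is only one equilibrium. Zacher \cite{Z} proved global
strong solvability and an algebraic decay estimate for a quasilinear
problem, and Vergara and Zacher \cite{VZ15} found the optimal rates.
For a nonconvex energy, however, the equilibria can form continua, and
the first question is whether a bounded solution converges at all. For
$\alpha=1$ and analytic $W$ it does, by the theorems of \L ojasiewicz
\cite{Lo} and Simon \cite{Si}. Smoothness of $W$ is not enough
\cite{PS}.

Our assumptions are the following.
\begin{itemize}
\item[{\bf (Q1)}] $W:\overline\Omega\times\R^m\to\R$ extends to a
continuous function on $\overline\Omega\times\mathcal O$ which is
holomorphic in the second variable. Here $\mathcal O$ is an open
neighbourhood of $\R^m$ in $\mathbb C^m$.
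\item[{\bf (Q2)}] $u_0\in L_\infty(\Omega)$, $f\in
C^2([0,\infty);L_\infty(\Omega))$, and for some $\varepsilon>0$
\[
|f(t)|_{L_\infty}+t|f'(t)|_{L_\infty}\le C(1+t)^{-\alpha-\varepsilon}.
\]
\end{itemize}
The digamma function $\Psi=\Gamma'/\Gamma$ increases from $-\infty$ to
$\infty$ on $(-1,0)$. Hence there is exactly one $\alpha_*\in(1,2)$
with
\[
\Psi(1-\alpha_*)=\Psi(1);\qquad\mbox{numerically, }\ \alpha_*=1.5673\ldots
\]

\begin{theorem}\label{main}
Let $0<\alpha<\alpha_*$, assume (Q1) and (Q2), and let $u$ be a bounded
solution of (\ref{P}). Then there are an equilibrium $u_\infty$ and
constants $C,\mu>0$ such that
\[
|u(t)-u_\infty|_{C^1(\overline\Omega)}\le C(\log t)^{-\mu},\quad t\ge2.
\]
Suppose in addition that $\alpha\ne1$ and that the equilibria near
$u_\infty$ form a manifold whose dimension equals that of the kernel of
$-\Delta+W_{uu}(\cdot,u_\infty)$. Then $u_\infty-u_0$ is orthogonal to
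this kernel in $L_2(\Omega)$.
\end{theorem}

For the Allen--Cahn potential $W=\frac14(u^2-1)^2$ with $m=1$, $f=0$ and
$\alpha<1$, the constants $\pm\max\{1,|u_0|_{L_\infty}\}$ are a
supersolution and a subsolution. So every bounded initial value leads
to a convergent solution, in every space dimension. The last assertion
of Theorem \ref{main} is an effect of the memory: the limit is a
critical point of the distance to $u_0$ on the manifold of equilibria.
Theorem \ref{main} will be deduced from a result on gradient flows in
Hilbert spaces, Theorem \ref{abstract}.

The second result shows that the range of $\alpha$ is optimal and that
the logarithm cannot be replaced by a power of $t$.

\begin{theorem}\label{counter}
(i) Let $\alpha_*\le\alpha<2$. There is $f\in
C_0^\infty((0,\infty);\R^2)$ such that the solution of
\[
\partial_t^\alpha u+(|u|^2-1)u=f,\qquad u(0)=0,
\]
is bounded and has the whole unit circle as its $\omega$-limit set.

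(ii) Let $\alpha_*\le\alpha<2$. There are $W\in C^\infty(\R^3)$ and a
bounded nonconvergent solution of $\partial_t^\alpha(u-u_0)+\nabla
W(u)=0$ such that $W$ is a polynomial near all critical points in the
closure of the orbit.

(iii) Let $0<\alpha<1$. There are a polynomial $W$ on $\R^2$, a point
$u_0$, and $f\in C_0^\infty((0,\infty);\R^2)$ such that the solution of
$\partial_t^\alpha(u-u_0)+\nabla W(u)=f$ tends to zero and satisfies
$|u(t)|\ge1/\log t$ for large $t$.
\end{theorem}

The proof of Theorem \ref{main} uses analyticity only near the
equilibria in the closure of the orbit. So (ii) shows that the
threshold is not caused by the source term. Also, $\varepsilon=0$ is
not admissible in (Q2): take $W=0$ and $u=\sin\log t$ for large $t$.

The closest earlier work is that of Vergara and Zacher \cite{VZ08}.
They constructed Lyapunov functions and proved convergence for
finite-dimensional equations of order between $0$ and $2$ with
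integrable memory, the model kernels being $g_\beta(t)e^{-wt}$ with
$w>0$. For other convergence results with rapidly fading memory see
\cite{AF,CF}. For the fractional derivative itself there are results on
linearized stability \cite{VZ17}, on existence for nonconvex energies
\cite{AN}, and on energy inequalities and modified energies
\cite{FKW,QTY,TYZ}. We know of no earlier convergence theorem for
general analytic potentials in this case, even in finite dimensions.
The obstacle is that the dissipation does not dominate the energy
stored in a memory with algebraic tail. Theorem \ref{counter} shows that
the tempered and the untempered equations do behave differently.

Our proof has two ingredients. First, in the variable $\tau=\log t$ the
memory decays exponentially, and the equation for the energy $\E$
becomes
\[
\cL v+\frac{v-u_0}{\Gamma(1-\alpha)}+e^{\alpha\tau}\E'(v)
=e^{\alpha\tau}f .
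\]
The operator $\cL$ is of the type known from the Lamperti
representation of stable processes, cf.\ \cite{CC}. It acts as a strict
friction precisely for $\alpha<\alpha_*$, and Lyapunov functions in the
spirit of \cite{VZ08} become available. The price is the factor
$e^{\alpha\tau}$, which can feed energy into the system. Moreover, for
$\alpha>1$ the dissipation controls $\cL v$ only in a norm of negative
order, so a pointwise gradient inequality cannot be applied directly.

The second ingredient overcomes both difficulties. We show that near its
zero set every analytic function $F$ satisfies an approximate Euler
identity $X\cdot\nabla F\approx F$, with vector fields $X$ that are
small and {\em uniformly Lipschitz} (Theorem \ref{euler}). These fields
serve as test functions. We obtain them by combining a curve selection
argument, familiar from proofs of \L ojasiewicz inequalities such as
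\cite{Ku}, with the finiteness principle of Fefferman and Shvartsman
\cite{FS}. Vector fields of Euler type were used for a different
purpose, the instability of mechanical equilibria, by Palamodov
\cite{Pa}.

Section 2 states the known results that we use. Sections 3 and 4 provide
the two ingredients. The abstract convergence theorem is proved in
Section 5 and applied to (\ref{P}) in Section 6. Section 7 contains the
proof of Theorem \ref{counter}.

\section{Preliminaries}
Throughout, $H$ is a real Hilbert space with inner product
$(\cdot|\cdot)$ and norm $|\cdot|$. A dot denotes $d/d\tau$.

A set or map is called {\em definable} if it is globally subanalytic,
that is, definable in the structure $\R_{\rm an}$. This class contains
the semialgebraic sets and the restriction to a closed ball of any
function analytic near that ball. Every set described by a first-order
formula in terms of definable sets is definable. For this and the
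following facts see \cite{vdD,vdDM}.

\begin{theorem}\label{omin}
(i) A definable subset of $\R$ is a finite union of points and
intervals.

(ii) If $Y\subset\R^{a}\times\R^{b}$ is definable, then there is a
definable map on the projection of $Y$ to $\R^a$ whose graph lies in
$Y$.

(iii) A bounded definable function $y:(0,\rho_1)\to\R$ is given near
$0$ by a convergent power series in $\rho^{1/l}$, for some integer
$l\ge1$.
\end{theorem}

In (iii) it follows that $\rho y'(\rho)\to0$ as $\rho\to0$. Unless $y$
vanishes near $0$, the quotient $\rho y'(\rho)/y(\rho)$ tends to a
nonnegative rational number, the {\em order} of $y$. If $y$ vanishes
near $0$, we assign it the order $0$.

The next result is the Euclidean case of the main theorem of \cite{FS}.

\begin{theorem}\label{selection}
Let $B$ be a metric space and $L>0$. For $x\in B$ let $C(x)\subset\R^d$
be nonempty, compact and convex. Suppose that on every subset of $B$
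with at most $2^d$ points there is a map $X$ with $X(x)\in C(x)$ and
$\Lip X\le L$. Then there is $X:B\to\R^d$ with $X(x)\in C(x)$ for all
$x$ and $\Lip X\le c(d)L$.
\end{theorem}

For continuous $y:[0,1]\to H$ put
$I_s(y)=\int_0^1\!\int_0^1|y(\sigma)-y(\sigma')|^2
|\sigma-\sigma'|^{-1-2s}d\sigma\,d\sigma'$. The fractional Hardy and
Morrey inequalities \cite[Section 1.4.4]{Gr}, applied to the components
of $y$, give
\begin{align}
\int_0^1\frac{|y(\sigma)|^2}{\sigma^{2s}}\,d\sigma
&\le C\big(|y|^2_{L_2(0,1)}+I_s(y)\big),&&0<s<\tfrac12,\label{hardy1}\\
\int_0^1\frac{|y(\sigma)-y(0)|^2}{\sigma^{2s}}\,d\sigma
+\sup_{0<\sigma\le1}\frac{|y(\sigma)-y(0)|^2}{\sigma^{2s-1}}
&\le CI_s(y),&&\tfrac12<s<1.\label{hardy2}
\end{align}

Finally we recall the linear theory. Let $A=1-\Delta$ with the boundary
condition $\mathcal B$. In each $L_p(\Omega)$, $1\le p\le\infty$, and
for each $\vartheta<\pi$, one has $|(z+A)^{-1}|\le C/(1+|z|)$ for
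$|\arg z|\le\vartheta$. See \cite[Chapters 6 and 7]{Ou}; the case
$p=\infty$ is dual to $p=1$. Put
\[
S_0(t)=\frac1{2\pi i}\int e^{zt}z^{\alpha-1}(z^\alpha+A)^{-1}dz,\qquad
S_1(t)=\frac1{2\pi i}\int e^{zt}(z^\alpha+A)^{-1}dz.
\]
The contour consists of an arc of radius $1/t$ and the rays $\arg
z=\pm\vartheta_0$, where $\pi/2<\vartheta_0<\min\{\pi,\pi/\alpha\}$. By
the variation of parameters formula \cite[Chapter I]{Pr}, equation
(\ref{mild}) is equivalent to
\begin{equation}\label{voc}
u=S_0u_0+S_1*\big(f+u-W_u(\cdot,u)\big).
\end{equation}
Estimating the integrals gives, for $l\ge0$,
\begin{equation}\label{S1}
|(t\partial_t)^lS_0(t)|\le C_l,\qquad
|(t\partial_t)^lS_1(t)|\le C_l\min\{t^{\alpha-1},t^{-1-\alpha}\},
\end{equation}
and, for $1<p<\infty$,
\begin{equation}\label{S2}
|A^{3/4}S_0(t)|\le Ct^{-3\alpha/4},\qquad
|A^{3/4}S_1(t)|\le C\min\{t^{\alpha/4-1},t^{-1-\alpha}\}.
\end{equation}
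To get the bound $t^{-1-\alpha}$, replace the resolvent in $S_1$ by
$(z^\alpha+A)^{-1}-A^{-1}=-z^\alpha A^{-1}(z^\alpha+A)^{-1}$. The
estimates (\ref{S1}) also hold when $A$ is a positive number.

\section{The fractional derivative in logarithmic time}
Let $\mathcal C$ be the class of all $v\in C^2(\R;H)$ such that
$v,\dot v,\ddot v$ are bounded on $(-\infty,0]$. Write
$[v]_\sigma(\tau)=v(\tau)-v(\tau-\sigma)$. For $\alpha\neq1$ define
\[
k(\sigma)=\frac{e^{-\sigma}(1-e^{-\sigma})^{-1-\alpha}}{|\Gamma(-\alpha)|},
\qquad k_1(\sigma)=\int_\sigma^\infty k,\qquad
k_2(\sigma)=\int_\sigma^\infty k_1 .
\]
Since $e^\sigma k(\sigma)$ decreases, we have $k_2\le k_1\le k\le-k'$.
Put also
\[
\ell(s)=\frac{\Gamma(1+s)}{\Gamma(1-\alpha+s)},\qquad
c_\alpha=\ell(0)=\frac1{\Gamma(1-\alpha)},\qquad
\kappa=\ell'(0)=\frac{\Psi(1)-\Psi(1-\alpha)}{\Gamma(1-\alpha)} .
\]
For $1<\alpha<2$ we have $\Gamma(1-\alpha)<0$. So in this range
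\begin{equation}\label{sign}
\kappa\ \mbox{has the sign of}\ \alpha_*-\alpha .
\end{equation}

\begin{lemma}\label{logtime}
Let $v\in\mathcal C$, $u_0\in H$ and $u(t)=v(\log t)$. Then
\[
t^\alpha\partial_t^\alpha(u-u_0)(t)=\cL v(\tau)+c_\alpha(v(\tau)-u_0),
\qquad t=e^\tau,
\]
where $\cL v=\dot v$ and $c_\alpha=0$ for $\alpha=1$, and
\begin{align*}
\cL v&=\int_0^\infty[v]_\sigma\,k\,d\sigma,&&0<\alpha<1,\\
\cL v&=\kappa\dot v+\int_0^\infty\big(\sigma\dot v-[v]_\sigma\big)k\,d\sigma
=\kappa\dot v+\int_0^\infty[\dot v]_\sigma\,k_1\,d\sigma,&&1<\alpha<2.
\end{align*}
\end{lemma}
{\em Proof.} Let $\alpha\ne1$ and $w=u-u_0$. By Marchaud's formula
\cite[Sections 5 and 13]{SKM}, $\partial_t^\alpha w(t)$ is the finite
part of $\Gamma(-\alpha)^{-1}\int_0^t(t-t')^{-1-\alpha}w(t')\,dt'$.
Substitute $t'=te^{-\sigma}$ and subtract from $w(te^{-\sigma})$ its
Taylor polynomial at $\sigma=0$, of degree zero if $\alpha<1$ and of
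degree one if $\alpha>1$. This gives the stated formulas with some
constants in place of $c_\alpha$ and $\kappa$. They are identified by
applying the formulas to $w=t^s$, for which
$t^\alpha\partial_t^\alpha t^s=\ell(s)t^s$, and expanding at $s=0$. The
last equality follows from $\sigma\dot
v-[v]_\sigma=\int_0^\sigma[\dot v]_{\sigma'}\,d\sigma'$. \eop

\begin{lemma}\label{diss}
Let $0<\alpha<\alpha_*$, $\gamma=\frac12\min\{\alpha,2-\alpha\}$ and
$v\in\mathcal C$. There are nonnegative functions $M\in C^1(\R)$ and
$D\in C(\R)$ such that the following holds for all $h\in(0,1]$, with
$C=C(\alpha)$.

(i) $(\cL v|\dot v)=\dot M+D$.

(ii) $M(\tau)+h^{-2\gamma}|[v]_h(\tau)|^2\le C\int_{\tau-1}^\tau D$.

(iii) Let $\chi$ be a Lipschitz function supported in a compact interval
$I$, and let $z\in C(I;H)$. If $\alpha>1$, assume that
$|z(\tau)-z(\tau')|\le L|v(\tau)-v(\tau')|$ on $I$. If $\alpha\le1$, put
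$L=0$. Then
\begin{equation}\label{virial}
\Big|\int\chi\,(\cL v|z)\,d\tau\Big|\le
C\int\big(h^{-1}|\chi|+|\dot\chi|\big)D^{1/2}|z|\,d\tau
+CLh^\gamma\int|\chi|D\,d\tau .
\end{equation}
\end{lemma}
{\em Proof.} For $\alpha=1$ take $M=0$ and $D=|\dot v|^2$.

For $\alpha<1$ take
\[
M=\frac12\int_0^\infty|[v]_\sigma|^2k\,d\sigma,\qquad
D=\frac12\int_0^\infty|[v]_\sigma|^2|k'|\,d\sigma\ \ge M .
\]
Since $\partial_\tau[v]_\sigma=\dot v-\partial_\sigma[v]_\sigma$, an
integration by parts in $\sigma$ gives (i). The function $k^2/|k'|$ is
integrable on $(0,\infty)$. So $|\cL v|\le CD^{1/2}$, which gives (iii).
On $(0,1]$ we have $|k'(\sigma)|\ge c\sigma^{-2-\alpha}$. Therefore
(\ref{hardy2}) with $s=(1+\alpha)/2$ bounds both the second term in (ii)
and the contribution of $\sigma<1$ to $M(\tau)$. As $k$ decreases, the
contribution of $\sigma>1$ is at most $C|v(\tau)-v(\tau')|^2+2M(\tau')$
for every $\tau'\in[\tau-1,\tau]$. Averaging over $\tau'$ proves (ii).

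For $1<\alpha<\alpha_*$ we have $\kappa>0$ by (\ref{sign}), and we take
\[
M(\tau)=\frac12\int_0^\infty|\dot v(\tau-\sigma)|^2k_2\,d\sigma,\qquad
D=\kappa|\dot v|^2+\frac12\int_0^\infty|[\dot v]_\sigma|^2k_1\,d\sigma .
\]
Then $2\dot M=\int_0^\infty[|\dot v|^2]_\sigma k_1\,d\sigma$, and (i)
follows from $2([\dot v]_\sigma|\dot v)=[|\dot v|^2]_\sigma+|[\dot
v]_\sigma|^2$. Since $k_2$ is integrable and $k_2\le k_1$, we have $M\le
CD$. On $(0,1]$ the kernels $k_1$ and $k_2$ are comparable to
$\sigma^{-\alpha}$ and $\sigma^{1-\alpha}$. So (\ref{hardy1}) with
$s=(\alpha-1)/2$ bounds the contribution of $\sigma<1$ to $M(\tau)$. The
contribution of $\sigma>1$ is at most $M(\tau')\le CD(\tau')$ for every
$\tau'\in[\tau-1,\tau]$. Together with $|[v]_h(\tau)|^2\le
h\int_{\tau-1}^\tau|\dot v|^2$, this proves (ii).

For (iii) write $\cL v=r+\dot q$, where
\[
r=\kappa\dot v+\int_h^\infty[\dot v]_\sigma k_1\,d\sigma,\qquad
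q(\tau)=\int_0^h\dot v(\tau-\sigma)\big(k_2(\sigma)-k_2(h)\big)\,d\sigma .
\]
By the Cauchy--Schwarz inequality, $|r|\le Ch^{-1}D^{1/2}$ and
$|q|^2\le2M\int_0^hk_2\le Ch^{2\gamma}D$. Now integrate the term with
$\dot q$ by parts, and use $|\dot z|\le L|\dot v|\le CLD^{1/2}$ a.e.
\eop

\section{Lipschitz vector fields of Euler type}
\begin{theorem}\label{euler}
Let $F_1,\dots,F_q$ be real analytic near a closed ball $B\subset\R^d$.
There are $L,\delta,\rho_0>0$ such that for every $\rho\in(0,\rho_0]$
there is a map $X_\rho:B\to\R^d$ with
\[
|X_\rho|\le\rho^\delta,\qquad\Lip X_\rho\le L,
\]
and, for $i=1,\dots,q$,
\begin{align*}
|X_\rho\cdot\nabla F_i|&\le L|F_i|&&\mbox{on }B,\\
|X_\rho\cdot\nabla F_i-F_i|&\le\rho^{1+\delta}&&\mbox{on }
B\cap\{|F_i|\le\rho\}.
\end{align*}
\end{theorem}
At points where $|F_i|=\rho$ is small this yields
$|F_i|^{1-\delta}\le2|\nabla F_i|$, which is the \L ojasiewicz
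inequality. The additional information is the Lipschitz bound,
independent of $\rho$.

\medskip
{\em Proof.} The case $d=0$ is trivial. For $L\ge1$,
$\rho,\eta\in(0,1]$ and $x\in B$, let $C_{L,\rho,\eta}(x)$ be the set of
all $X\in\R^d$ such that $|X|\le\eta$ and, for each $i$,
\[
|X\cdot\nabla F_i(x)|\le L|F_i(x)|,\qquad
|X\cdot\nabla F_i(x)-F_i(x)|\le\eta\rho\ \ \mbox{if }|F_i(x)|\le\rho .
\]
This set is compact and convex, possibly empty. Let $n=2^d$. Call a
tuple $(x_1,\dots,x_n)\in B^n$ {\em good} for $(L,\rho,\eta)$ if there
are $X_j\in C_{L,\rho,\eta}(x_j)$ with $|X_j-X_l|\le L|x_j-x_l|$ for all
$j,l$. Otherwise call it {\em bad}. A bad tuple stays bad when $\eta$ is
decreased. Let $\eta(L,\rho)$ be the supremum of those $\eta\in(0,1]$
for which a bad tuple exists, with $\sup\emptyset=0$. This function is
definable. We claim that
\begin{equation}\label{claim}
\lim_{\rho\to0}\eta(L,\rho)=0\quad\mbox{for some }L .
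\end{equation}
Given (\ref{claim}), Theorem \ref{omin}(iii) yields $\delta>0$ with
$\eta(L,\rho)<\rho^\delta$ for small $\rho$. Then all tuples are good
for $(L,\rho,\rho^\delta)$. In particular the sets
$C_{L,\rho,\rho^\delta}(x)$ are nonempty, and Theorem \ref{selection}
provides $X_\rho$, after an enlargement of $L$.

Suppose that (\ref{claim}) fails. Then
$\eta_0(L)=\frac12\lim_{\rho\to0}\eta(L,\rho)$ is positive for all
$L\ge1$. By Theorem \ref{omin}(ii) there are maps $x_j(L,\rho)$,
definable in both variables, which form a bad tuple for
$(L,\rho,\eta_0(L))$ whenever $\rho$ is sufficiently small depending on
$L$.

Let $y(L,\rho)$ be one of the finitely many functions $F_i(x_j)$, or a
coordinate of one of the differences $x_j-x_l$. The order of
$y(L,\cdot)$ is a definable function of $L$ with rational values. By
Theorem \ref{omin}(i) it takes only finitely many values. We can
therefore fix an $L$ which is larger than all orders that occur. For
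this $L$ put
\[
X_j=\rho\,\partial_\rho x_j(L,\rho),\qquad\mbox{so that}\qquad
X_j\cdot\nabla F_i(x_j)=\rho\,\partial_\rho\big(F_i(x_j)\big).
\]
For small $\rho$, each of the functions $y$ satisfies
$|\rho\,\partial_\rho y|\le L|y|$. Hence $|X_j-X_l|\le L|x_j-x_l|$ and
$|X_j\cdot\nabla F_i(x_j)|\le L|F_i(x_j)|$. Since $x_j$ is bounded,
$X_j\to0$ as $\rho\to0$. Finally let $y=F_i(x_j)$. Either $|y|>\rho$ for
all small $\rho$, or $|y|\le\rho$ for all small $\rho$. In the second
case $y/\rho$ is bounded, and so
\[
\rho^{-1}\big(X_j\cdot\nabla F_i(x_j)-F_i(x_j)\big)
=\rho\,\partial_\rho(y/\rho)\to0 .
\]
Thus the tuple is good for $(L,\rho,\eta_0(L))$ when $\rho$ is small.
This contradiction proves (\ref{claim}). \eop

\section{Convergence for abstract gradient flows}
Let $V$ be a Hilbert space which is continuously and densely embedded in
$H$, so that $V\subset H\subset V'$. Let $\mathcal R:V'\to V$ be the
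Riesz map. We fix $\E\in C^1(V)$ and a compact set $\K\subset V$, and
write
\[
\res(w)=|\E'(w)|_{V'} .
\]
On $\K$ the topologies of $V$ and $H$ coincide. In this section,
Lipschitz continuity of maps from or into $V$ always refers to the norm
of $H$. We assume the following.
\begin{itemize}
\item[{\bf (H1)}] For every $\phi\in\K$ with $\E'(\phi)=0$ there are a
neighbourhood $\mathcal U$ of $\phi$ in $\K$, a closed ball
$B\subset\R^d$ with $d\ge0$, a Lipschitz map $\xi:\mathcal U\to B$, and
a $V$-valued map $\psi$ and a real function $F$, both analytic near $B$,
such that for $w\in\mathcal U$ and $\xi=\xi(w)$
\begin{gather*}
|w-\psi(\xi)|\le C\res(w),\\
|\E(w)-F(\xi)|+\sum_{i=1}^d\big|\langle\E'(w),\partial_i\psi(\xi)\rangle
-\partial_iF(\xi)\big|\le C\res(w)^2 .
\end{gather*}
\item[{\bf (H2)}] If $\alpha>1$, then $\mathcal R\E'$ is Lipschitz on
$\K$.
\item[{\bf (H3)}] $u_0\in H$, $f\in C^1([1,\infty);H)$, and
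$|f(t)|+t|f'(t)|\le Ct^{-\alpha-\varepsilon}$ for some $\varepsilon>0$.
\end{itemize}
For an analytic function on $V=H=\R^d$, condition (H1) holds with
$\xi(w)=w$, $\psi(\xi)=\xi$, $F=\E$, and (H2) is clear. In general, (H1)
is what a Lyapunov--Schmidt reduction provides, see Section 6. A
condition like (H2) is also used for damped wave equations, cf.\
\cite{HJ}.

\begin{theorem}\label{abstract}
Let $0<\alpha<\alpha_*$ and assume (H1)--(H3). Let $u(t)=v(\log t)$ with
$v\in\mathcal C$. Suppose that for $t\ge1$ we have $u(t)\in\K$ and
\[
\partial_t^\alpha(u-u_0)+\E'(u)=f,\qquad
\frac d{dt}\E(u)=(\E'(u)|u').
\]
Then $u(t)$ converges in $V$ to a critical point $u_\infty$ of $\E$, and
$|u(t)-u_\infty|\le C(\log t)^{-\mu}$ for $t\ge2$, with some $\mu>0$.

Moreover, let $\alpha\neq1$ and let $Z$ be a $V$-valued Lipschitz map on
a neighbourhood of $u_\infty$ in $\K$ with $|\langle\E',Z\rangle|\le
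C\res^2$. Then $(u_\infty-u_0|Z(u_\infty))=0$.
\end{theorem}

Put $J(w)=\frac12c_\alpha|w-u_0|^2$, so that $J'(w)=c_\alpha(w-u_0)$. We
first transfer Theorem \ref{euler} to $\K$.

\begin{lemma}\label{fields}
Assume (H1) and let $J_\infty\in\R$. There are $C,\delta,\rho_0>0$ and,
for $0<\rho\le\rho_0$, maps $Z_\rho:\K\to V$ with $|Z_\rho|\le
C\rho^\delta$ and $\Lip Z_\rho\le C$ such that
\begin{align}
|\langle\E',Z_\rho\rangle|&\le C(|\E|+\res^2)&&\mbox{on }\K,\label{Z1}\\
|\langle\E',Z_\rho\rangle-\E|&\le C(\rho^{1+\delta}+\res^2)
&&\mbox{where }|\E|\le\rho,\label{Z2}\\
|(J'|Z_\rho)-(J-J_\infty)|&\le C(\rho^{1+\delta}+\res)
&&\mbox{where }|J-J_\infty|\le\rho.\label{Z3}
\end{align}
\end{lemma}
{\em Proof.} Inequalities (\ref{Z1})--(\ref{Z3}) are preserved under
pointwise convex combinations of fields. By a finite Lipschitz partition
of unity, it suffices to construct $Z_\rho$ on a fixed neighbourhood of
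each $\phi\in\K$. If $\E'(\phi)\ne0$, then $\res$ has a positive lower
bound near $\phi$, and we take $Z_\rho=0$.

If $\E'(\phi)=0$, apply Theorem \ref{euler} to $F_1=F$ and
$F_2=J\circ\psi-J_\infty$, and set
$Z_\rho(w)=\psi'(\xi)X_{2\rho}(\xi)$ with $\xi=\xi(w)$. The bounds for
$|Z_\rho|$ and $\Lip Z_\rho$ are immediate. Distinguishing the cases
$|F_i|\le2\rho$ and $|F_i|>2\rho$, we find
\[
|X_{2\rho}\cdot\nabla F_i-F_i|\le C\rho^{1+\delta}+C(|F_i|-\rho)_+
\quad\mbox{on }B.
\]
By (H1), the differences $\E-F_1$ and
$\langle\E',Z_\rho\rangle-X_{2\rho}\cdot\nabla F_1$ are $O(\res^2)$, and
the differences $J-J_\infty-F_2$ and $(J'|Z_\rho)-X_{2\rho}\cdot\nabla
F_2$ are $O(\res)$. Together with $|X_{2\rho}\cdot\nabla F_1|\le
L|F_1|$, this gives (\ref{Z1})--(\ref{Z3}). \eop

{\em Proof of Theorem \ref{abstract}.} Put $\Lambda=e^{\alpha\tau}$ and
$\tilde f(\tau)=\Lambda f(e^\tau)$. For $\tau\ge0$, both $\tilde f$ and
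its derivative are $O(e^{-\varepsilon\tau})$, and by Lemma \ref{logtime}
\begin{equation}\label{eq}
\cL v+J'(v)+\Lambda\E'(v)=\tilde f .
\end{equation}
Let $M,D$ be as in Lemma \ref{diss}. For integers $j\ge1$ put
\[
I_j=[j,j+2],\qquad\chi_j(\tau)=(1-|\tau-j-1|)_+,\qquad
n_j=\int_{j-1}^{j+3}D\,d\tau .
\]
Then $M\le Cn_j$ on $I_j$. Below, $C$ may increase and
$\delta\in(0,\frac12)$ may decrease from line to line. Neither depends
on $j$.

\medskip
{\bf 1. The energy converges.} Define
\[
P=\Lambda\E(v),\qquad G=M+P+J(v)-(\tilde f|v).
\]
Multiplying (\ref{eq}) by $\dot v$ gives
\begin{equation}\label{G}
\dot G=-D+\alpha P+O(e^{-\varepsilon\tau}),\qquad
\frac d{d\tau}\frac G\Lambda=-\frac{D+\alpha M+O(1)}\Lambda .
\end{equation}
Since $G/\Lambda$ is bounded below, it converges, and
$\int_0^\infty\Lambda^{-1}D<\infty$. Hence $e^{-\alpha j}n_j\to0$ and
$M/\Lambda\to0$, so $\E(v)$ converges. Subtracting a constant from $\E$,
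we may assume from now on that
\[
\E(v(\tau))\to0,\qquad G(\tau)/\Lambda(\tau)\to0 .
\]
The second identity in (\ref{G}) also shows that the oscillation of
$\E(v)$ on $I_j$ is at most $Ce^{-\alpha j}(1+n_j)$. Therefore
\begin{equation}\label{s0}
s_j:=\max_{I_j}|P|\le C\Big|\int\chi_jP\Big|+C(1+n_j).
\end{equation}

{\bf 2. The residual is small.} Let $\chi$ be a cut-off function with
$\chi=1$ on $I_j$, support in $[j-1,j+3]$, $0\le\chi\le1$ and
$\Lip\chi\le1$. Test (\ref{eq}) with $\chi^2z$, where $z=\mathcal
R\E'(v)$. We have $(\E'(v)|z)=\res(v)^2$ and $|z|\le C\res(v)$. So
(\ref{virial}) and (H2) give
\[
\int\chi^2\Lambda\,\res(v)^2\le
Ch^{-1}\int\chi\,(1+D^{1/2})\,\res(v)+Ch^\gamma n_j .
\]
By Young's inequality, the left side is at most $C(h^{-2}e^{-\alpha
j}+h^\gamma)(1+n_j)$. With $h=e^{-\alpha j/4}$ we obtain
\begin{equation}\label{residual}
\int_{I_j}\Lambda\,\res(v)^2\le Ce^{-\delta j}(1+n_j).
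\end{equation}

{\bf 3. Averages of $P$ are small.} Put $\rho=e^{-\alpha j}(1+s_j)$.
Then $|\E(v)|\le\rho$ on $I_j$, and $\rho\to0$ as $j\to\infty$ by Step
1. Let $j$ be large and take $Z_\rho$ from Lemma \ref{fields}, with
$J_\infty=0$ for the moment. Let $\chi$ be supported in $I_j$ with
$\Lip\chi\le1$. By (\ref{Z2}) and (\ref{residual}),
\[
\Big|\int\chi\big(P-\Lambda\langle\E'(v),Z_\rho(v)\rangle\big)\Big|
\le C\rho^\delta(1+s_j)+Ce^{-\delta j}(1+n_j).
\]
By (\ref{eq}) and (\ref{virial}),
\[
\Big|\int\chi\Lambda\langle\E'(v),Z_\rho(v)\rangle\Big|
\le C(h^{-1}\rho^\delta+h^\gamma)(1+n_j).
\]
Choose $h=\rho^{\delta/2}$. Since $e^{-\alpha j}\le\rho$, we get
$|\int\chi P|\le C\rho^\delta(1+s_j+n_j)$ with a smaller $\delta$.
Inserting this into (\ref{s0}) yields $s_j\le C(1+n_j)$ for large $j$.
Consequently, for large $j$ and all Lipschitz $\chi$ supported in $I_j$,
\begin{equation}\label{weak}
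\Big|\int\chi P\Big|\le C\eta_j(1+n_j)\Lip\chi,\qquad
\eta_j:=\big(e^{-\alpha j}(1+n_j)\big)^\delta\to0 .
\end{equation}

{\bf 4. The total dissipation is finite.} For $T>0$ let
$\vartheta(\tau)=(1+e^{\alpha(\tau-T)})^{-1}$. Then
$-\alpha\vartheta\le\dot\vartheta\le0$ and
$\dot\vartheta+\alpha\vartheta=\alpha\vartheta^2$. By Step 1,
$\vartheta D$ is integrable on $(0,\infty)$ and $\vartheta G\to0$.
Integrate the derivative of $\vartheta G$, using (\ref{G}) and $G\ge
P-C$. This gives
\[
\int_0^\infty\vartheta D\le C+\alpha\int_0^\infty\vartheta^2P ,
\]
with $C$ independent of $T$. For $j\ge j_0$ apply (\ref{weak}) to
$\chi_j\vartheta^2$, whose Lipschitz constant is at most
$C\vartheta(j)$. The cases $n_j\le1$ and $n_j>1$ show that
$\eta_j(1+n_j)\le Ce^{-\alpha\delta j}+2\eta_jn_j$. Also
$\sum_j\vartheta(j)n_j\le C\int_0^\infty\vartheta D$, and $\sum_{j\ge
j_0}\chi_j=1$ on $[j_0+1,\infty)$. Hence
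\[
\int_0^\infty\vartheta D\le C(j_0)+C\sup_{j\ge j_0}\eta_j
\int_0^\infty\vartheta D .
\]
Fix $j_0$ so large that the last term can be absorbed, and let
$T\to\infty$. We conclude that $\int_0^\infty D<\infty$. In particular
$n_j\to0$, the function $P$ is bounded on $[0,\infty)$, and (\ref{weak})
becomes
\begin{equation}\label{weak2}
\Big|\int\chi P\Big|\le Ce^{-\delta j}\Lip\chi .
\end{equation}

We turn this into a pointwise bound. Let $I\subset I_j$ be an interval
of length $h\le1$. By the definition of $G$, (\ref{G}) and Lemma
\ref{diss}(ii), the oscillation of $P$ on $I$ is at most
$C(n_j+h^\gamma+e^{-\varepsilon j})$. Use (\ref{weak2}) with a
nonnegative $\chi$ of integral one, supported in $I$, with $\Lip\chi\le
4h^{-2}$. The choice $h=e^{-\delta j/4}$ gives, with a smaller $\delta$,
\begin{equation}\label{sup}
s_j\le C(n_j+e^{-\delta j}).
\end{equation}
So $P$ and $\dot G$ are integrable on $(0,\infty)$, and $G$ has a limit
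$J_\infty$. As $M$ and $P$ tend to zero, $J(v)\to J_\infty$. Moreover,
the definition of $G$ together with (\ref{G}) and (\ref{sup}) shows that
\begin{equation}\label{oscJ}
\mathop{\rm osc}_{I_j}J(v)\le C(n_j+e^{-\delta j}).
\end{equation}

{\bf 5. A \L ojasiewicz inequality for $J$ along the solution.} Put
$\rho_j=\max_{I_j}|J(v)-J_\infty|$, so that $\rho_j\to0$. Let $j$ be
large and $\rho_j>0$. Apply Lemma \ref{fields} with the present
$J_\infty$, and test (\ref{eq}) with $\chi_jZ_{\rho_j}(v)$. We use
(\ref{Z3}) for the term with $J'$, (\ref{virial}) with $h=1$ for the
term with $\cL$, and (\ref{Z1}) for the term with $\E'$. In view of
(\ref{residual}) and (\ref{sup}), the result is
\[
\Big|\int\chi_j\big(J(v)-J_\infty\big)\Big|\le
C\big(\rho_j^{1+\delta}+\rho_j^\delta n_j^{1/2}+n_j+e^{-\delta j}\big).
\]
By (\ref{oscJ}), the same bound holds for $\rho_j$. Absorbing the first
term and applying Young's inequality to the second, we obtain for all
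large $j$
\begin{equation}\label{lojJ}
\rho_j\le C(n_j^\theta+e^{-\delta j}),\qquad
\theta=\frac1{2(1-\delta)}\in\Big(\frac12,1\Big).
\end{equation}

{\bf 6. Conclusion.} Put $T_j=\int_j^\infty D$ and $G_j=\int_j^{j+1}G$.
By (\ref{G}) and (\ref{weak2}),
\[
G_j-G_{j+1}=-\int\chi_j\dot G=\int\chi_jD+O(e^{-\delta j}).
\]
Sum these identities and use (\ref{sup}) and (\ref{lojJ}). For large $j$
we get
\[
T_{j-1}\le n_j+T_{j+1}\le n_j+G_j-J_\infty+Ce^{-\delta j}
\le C(n_j^\theta+e^{-\delta j}).
\]
Now $n_j=T_{j-1}-T_{j+3}$. So the decreasing sequence
$y_l=T_{4l}+e^{-\delta l}$ satisfies $y_l\le C(y_l-y_{l+1})^\theta$ for
large $l$. By convexity, $y_{l+1}^{1-1/\theta}-y_l^{1-1/\theta}\ge c>0$.
Hence $T_j\le Cj^{-1-2\mu}$, where $1+2\mu=\theta/(1-\theta)>1$. The
Cauchy--Schwarz inequality on dyadic blocks gives
\[
\sum_{j\ge l}n_j^{1/2}\le C\sum_{i\ge0}(2^il)^{1/2}(2^il)^{-1/2-\mu}
\le Cl^{-\mu}.
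\]
By Lemma \ref{diss}(ii), $v(\tau)$ converges in $H$ to some $u_\infty$,
at the rate $\tau^{-\mu}$. It converges in $V$ because $\K$ is compact,
and $\E'(u_\infty)=0$ by (\ref{residual}).

Finally, let $Z$ be as in the theorem and test (\ref{eq}) with
$\chi_jZ(v)$. By (\ref{virial}) and (\ref{residual}), all terms other
than the one with $J'$ tend to zero. So
$c_\alpha(u_\infty-u_0|Z(u_\infty))=0$, and $c_\alpha\ne0$ for
$\alpha\ne1$. \eop

\section{Proof of the convergence theorem}
We prove Theorem \ref{main} by checking the assumptions of Theorem
\ref{abstract}. Let $H=L_2(\Omega;\R^m)$. Let $V$ be $H^1_2(\Omega;\R^m)$
in the Neumann case, and its subspace of functions with zero trace in
the Dirichlet case. We cut off $W$ smoothly outside a large ball which
contains the range of $u$ well in its interior. Then
\[
\E(w)=\int_\Omega\Big(\frac12|\nabla w|^2+W(x,w)\Big)dx
\]
belongs to $C^1(V)$. Condition (H3) follows from (Q2). Condition (H2)
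holds because $\mathcal R\E'(w)=w+A^{-1}(W_u(\cdot,w)-w)$.

\medskip
{\bf 1. Compactness of the orbit.} By (\ref{voc}) and (\ref{S2}),
$A^{3/4}u(t)$ is bounded in $L_p(\Omega)$ for $t\ge1$, for each finite
$p$. Taking $p>2N$, we see that $\{u(t):t\ge1\}$ is bounded in
$C^{1+\nu}(\overline\Omega)$ for some $\nu>0$. Its closure $\K$ is thus
compact in $C^1(\overline\Omega)$ and in $V$.

\medskip
{\bf 2. Regularity in time.} By (\ref{voc}) and (\ref{S1}), $u$ is
continuous from $(0,\infty)$ to $L_\infty(\Omega)$. Let $\mathcal Z$ be
the space of bounded continuous functions from $(0,1]$ to
$L_\infty(\Omega)$. For $\lambda>0$, the function
$u_\lambda=u(\lambda\,\cdot)\in\mathcal Z$ solves
\[
y=S_0(\lambda\,\cdot)u_0+\big(\lambda S_1(\lambda\,\cdot)\big)*
\big(f(\lambda\,\cdot)+y-W_u(\cdot,y)\big).
\]
By Gronwall's lemma it is the only solution in $\mathcal Z$. By
(\ref{S1}) and (Q2), the right side is a $C^2$ map of
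$(\lambda,y)\in(0,\infty)\times\mathcal Z$ into $\mathcal Z$. Its
derivative in $y$ is a Volterra operator with weakly singular kernel,
and so has spectral radius zero. The implicit function theorem shows
that $\lambda\mapsto u_\lambda$ is of class $C^2$.

Hence $u\in C^2((0,\infty);H)$, and $tu'$ and $t^2u''$ are bounded on
$(0,1]$. This means that $v(\tau)=u(e^\tau)$ belongs to $\mathcal C$.
Applying $\partial_t^\alpha$ to (\ref{mild}) and using Lemma
\ref{logtime}, we obtain the equation in (\ref{P}) for every $t>0$,
together with $Au\in C((0,\infty);H)$. The chain rule for $\E(u)$
follows.

\medskip
{\bf 3. Verification of (H1).} We use the usual Lyapunov--Schmidt
reduction, cf.\ \cite{Ch,Si}, and keep track of the quadratic errors.
Let $\phi\in\K$ be critical. Fix $p>\max\{N,2\}$ and let $D_p\subset
H^2_p(\Omega)$ be the domain of $A$ in $L_p$. Then $\phi\in D_p$, and by
(Q1) the maps $\E:D_p\to\R$ and $\E':D_p\to L_p$ are analytic near
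$\phi$. The kernel $N_0\subset D_p$ of
$L_0=-\Delta+W_{uu}(\cdot,\phi)$ has finite dimension $d$, and we
identify it with $\R^d$. Let $\Pi$ be the orthogonal projection of $H$
onto $N_0$, extended to $V'$. Then $L_0+\Pi$ is an isomorphism from
$D_p$ to $L_p$ and from $V$ to $V'$. The analytic inverse function
theorem, applied to $w\mapsto(1-\Pi)\E'(w)+\Pi(w-\phi)$, gives an
analytic map $\psi$ from a neighbourhood of $0\in N_0$ to $D_p$ with
\[
\psi(0)=\phi,\qquad\psi'(0)a=a,\qquad\Pi(\psi(\xi)-\phi)=\xi,\qquad
\E'(\psi(\xi))\in N_0 .
\]
Put $F=\E\circ\psi$ and $\xi(w)=\Pi(w-\phi)$.

Let $w\in V$ be uniformly close to $\phi$. Write $\psi=\psi(\xi(w))$ and
$z=w-\psi$. Then $\Pi z=0$ and
\[
\E'(w)-\E'(\psi)=\E''(\psi)z+b,\qquad|b(x)|\le C|z(x)|^2 .
\]
Applying $1-\Pi$, we see that $(1-\Pi)\E'(w)-L_0z$ is bounded in $H$ by
a small multiple of $|z|$. Hence $|z|_V\le C\res(w)$. Since
$\E'(\psi)\in N_0$ is orthogonal to $z$, Taylor's formula gives
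$|\E(w)-F(\xi)|\le C|z|_V^2$. Differentiating $\E'(\psi(\xi))\in N_0$
shows that $\E''(\psi)\partial_i\psi\in N_0$, so this function is also
orthogonal to $z$. By the symmetry of $\E''(\psi)$,
\[
\big|\langle\E'(w),\partial_i\psi\rangle-\partial_iF(\xi)\big|
=|(b|\partial_i\psi)|\le C|z|^2 .
\]
This proves (H1).

\medskip
Theorem \ref{abstract} now gives convergence with a logarithmic rate in
$L_2$. Interpolation with the bound in $C^{1+\nu}$ gives such a rate in
$C^1$. For the last assertion take $\phi=u_\infty$ in Step 3. Every
equilibrium $w$ near $\phi$ satisfies $w=\psi(\xi(w))$ and $\nabla
F(\xi(w))=0$. If these equilibria form a manifold of dimension $d$, then
by invariance of domain $\nabla F$ vanishes near $0$. So the last part
of Theorem \ref{abstract} applies to the fields
$Z(w)=\partial_i\psi(\xi(w))$, whose values at $u_\infty$ span $N_0$.
\eop

\section{Nonconvergence and slow convergence}
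{\em Proof of Theorem \ref{counter}(i).} Let $\alpha_*\le\alpha<2$, so
that $\kappa\le0$. Identify $\R^2$ with $\mathbb C$ and put $\mathcal
A=c_\alpha+\cL$. We shall construct smooth real functions $r,\Theta$ on
$\R$ such that $r=0$ on $(-\infty,0]$, $r\to1$ and $\Theta\to\infty$ as
$\tau\to\infty$, and $v=re^{i\Theta}$ satisfies
\begin{equation}\label{GL}
\mathcal Av+\Lambda(|v|^2-1)v=0\quad\mbox{for all large }\tau .
\end{equation}
Then $u(t)=v(\log t)$ and $f=\partial_t^\alpha u+(|u|^2-1)u$ have the
required properties.

Insert $v=re^{i\Theta}$ into the formula for $\cL$, divide by
$e^{i\Theta}$, and separate real and imaginary parts. Equation
(\ref{GL}) becomes
\begin{equation}\label{polar}
\mathcal Ar+\Lambda(r^2-1)r+B_1=0,\qquad\cL\Theta+S(\Theta)+B_2=0,
\end{equation}
where
\begin{gather*}
S(\Theta)=\int_0^\infty\big([\Theta]_\sigma-\sin[\Theta]_\sigma\big)k\,d\sigma,\\
B_1=\int_0^\infty r(\tau-\sigma)\big(\cos[\Theta]_\sigma-1\big)k\,d\sigma,
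\qquad
B_2=\frac1r\int_0^\infty[r]_\sigma\sin[\Theta]_\sigma\,k\,d\sigma .
\end{gather*}
For $r,\Theta\in C^1$ all three integrands are $O(\sigma^{1-\alpha})$ at
$\sigma=0$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. Let $R\ge2$ be large and put
$\chi_R=\chi(\cdot-R)$. We write $r=\chi+a$ with $a=0$ on
$(-\infty,R]$, and use the norm
\[
\|a\|=\sup_\tau e^{2\lambda\tau}\big(e^\tau|a|+|\dot a|\big).
\]
The number $\lambda>0$ will be chosen below, with
$2\lambda<\min\{\frac12,\alpha-1\}$.

In the original time variable, $\mathcal A+2\Lambda$ is
$t^\alpha(\partial_t^\alpha+2)$. On bounded continuous functions
vanishing for $\tau\le R$ it has the inverse $\mathcal
Ty=S_1*(t^{-\alpha}y)$, where $S_1$ is formed with $A=2$. By (\ref{S1})
and $S_1(0)=0$, both $\mathcal Ty$ and its $t$-derivative are bounded by
$Ct^{-\alpha}|y|_\infty$. Thus
\begin{equation}\label{T}
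\|\mathcal Ty\|\le Ce^{-(\alpha-1-2\lambda)R}|y|_\infty .
\end{equation}
The first equation in (\ref{polar}) holds for $\tau\ge R+1$ if
\begin{equation}\label{rad}
a=-\mathcal T\Big(\chi_R\big\{\mathcal A\chi+B_1+\Lambda(3a^2+a^3)\big\}\Big).
\end{equation}
Suppose that $\|a\|\le1$ and $|\dot\Theta|\le C(1+e^{-\lambda\tau})$.
Then for $\tau\ge R$ we have $r\ge\frac12$, $|[r]_\sigma|\le C\sigma
e^{-2\lambda(\tau-\sigma)}$ and $|[\Theta]_\sigma|\le C\sigma
e^{\lambda\sigma}$. Consequently, with constants independent of $R$,
\begin{equation}\label{B}
\big|\mathcal A\chi+B_1+\Lambda(3a^2+a^3)\big|\le C,\qquad
|B_2|\le Ce^{-2\lambda\tau},\qquad\tau\ge R.
\end{equation}

{\bf 1. The case $\alpha>\alpha_*$.} The continuous function
$\omega\mapsto\int_0^\infty(\sigma-\omega^{-1}\sin\omega\sigma)k\,d\sigma$
tends to $0$ as $\omega\to0$. By Fatou's lemma it tends to
$\int_0^\infty\sigma k\,d\sigma=\infty$ as $\omega\to\infty$. So it
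takes the value $-\kappa>0$ at some $\omega>0$, and
$\Theta_0=\omega\tau$ solves $\cL\Theta_0+S(\Theta_0)=0$. For
$\Theta=\Theta_0+\theta$ we write
\[
\cL\Theta+S(\Theta)=\mathcal P\theta+Q(\theta),\qquad
\mathcal P\theta=\cL\theta+\int_0^\infty(1-\cos\omega\sigma)
[\theta]_\sigma k\,d\sigma .
\]
Here $|Q(\theta)|\le\int_0^\infty[\theta]_\sigma^2k\,d\sigma$. We have
$\mathcal Pe^{s\tau}=p(s)e^{s\tau}$ for $\mathrm{Re}\,s>-1$, with
\[
p(s)=\tfrac12\big(\ell(s+i\omega)+\ell(s-i\omega)\big)
-\mathrm{Re}\,\ell(i\omega).
\]
By Stirling's formula, $p(s)\sim s^\alpha$ as $|s|\to\infty$ in $|\arg
s|\le3\pi/4$. Choose $\lambda$ such that $p$ has no zero on the line
$\mathrm{Re}\,s=-\lambda$. By Cauchy's estimates, $1/p(s)$ and $s/p(s)$
are smooth symbols of the negative orders $-\alpha$ and $1-\alpha$ on
this line. Their inverse Fourier transforms are therefore integrable. So
$\mathcal P$ has a right inverse of convolution type, not necessarily
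causal, with
\[
\|\mathcal P^{-1}y\|_1\le C\sup_\tau e^{\lambda\tau}|y|,\qquad
\|\theta\|_1:=\sup_\tau e^{\lambda\tau}(|\theta|+|\dot\theta|).
\]
We solve (\ref{rad}) together with
\begin{equation}\label{ang}
\theta=-\mathcal P^{-1}\big(\chi_R\{Q(\theta)+B_2\}\big)
\end{equation}
in the set of $C^1$ pairs with $\|a\|\le1$ and $\|\theta\|_1\le1$. On
this set $|[\theta]_\sigma|\le\sigma e^{-\lambda(\tau-\sigma)}$. So, by
(\ref{B}), the expression in braces in (\ref{ang}) is
$O(e^{-2\lambda\tau})$ for $\tau\ge R$, and the one in (\ref{rad}) is
$O(1)$. By the mean value theorem, their Lipschitz constants with
respect to $(a,\theta)$ obey the same bounds. In view of (\ref{T}), the
norms and the Lipschitz constants of both right sides tend to zero as
$R\to\infty$. For large $R$ there is thus a fixed point, and
$\Theta=\omega\tau+o(1)$ as $\tau\to\infty$.

\medskip
{\bf 2. The case $\alpha=\alpha_*$.} Now $\kappa=0$. With
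$\eta=\dot\Theta$ we have $\cL\Theta=\int_0^\infty[\eta]_\sigma
k_1\,d\sigma$. As an operator on $\eta$, this has the symbol
\[
q(s)=\int_0^\infty(1-e^{-s\sigma})k_1\,d\sigma=\frac{\ell(s)-c_\alpha}s .
\]
It has a simple zero at $0$ with $b:=q'(0)>0$. It has positive real part
at all other points with $\mathrm{Re}\,s\ge0$, and $q(s)\sim
s^{\alpha-1}$ at infinity. For small $\lambda$, the function
$1/q(s)-1/(bs)$ is therefore holomorphic for $\mathrm{Re}\,s>-2\lambda$
and is a symbol of order $1-\alpha$. Hence $1/q$ is the Laplace
transform of $1/b+U$, where $e^{\lambda\sigma}U\in L_1(\R_+)$. We solve
(\ref{rad}) together with
\[
\eta=\bar\eta-U*y,\qquad
\bar\eta(\tau)=\eta_0-\frac1b\int_{-\infty}^\tau y,\qquad
y=\chi_R\big(S(\Theta)+B_2\big),
\]
where $\eta_0>0$ is small and the convolution is in $\tau$. This is a
locally Lipschitz Volterra system for $(a,\dot a,\eta)$ with locally
integrable kernels. For $\tau\le R$ its solution is $a=0$,
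$\eta=\eta_0$. The solution can be continued as long as it is bounded
and $r\ge\frac12$.

Put $K=2+\frac43\int_0^\infty\sigma^3e^{3\lambda\sigma}k\,d\sigma$.
Suppose that up to some time
\begin{equation}\label{boot}
\|a\|\le1,\qquad0<\bar\eta\le2\eta_0,\qquad|y|\le K\bar\eta^3 .
\end{equation}
Then $|\frac d{d\tau}\bar\eta^{-2}|\le2K/b$, so that
\begin{equation}\label{lower}
\bar\eta(\tau)\ge(\eta_0^{-2}+2K\tau/b)^{-1/2},\qquad\tau\ge0 .
\end{equation}
If $\eta_0$ is small, then $|\frac d{d\tau}\log\bar\eta|\le
4K\eta_0^2/b\le\lambda$, and hence $|\eta-\bar\eta|\le
CK\eta_0^2\bar\eta\le\bar\eta/2$. It follows that
$0\le[\Theta]_\sigma\le2\sigma e^{\lambda\sigma}\bar\eta$, and so $0\le
S(\Theta)\le(K-2)\bar\eta^3$.

Fix such an $\eta_0$ and take $R$ large. By (\ref{B}) and (\ref{lower}),
$|B_2|\le\bar\eta^3$ for $\tau\ge R$, whence $|y|\le(K-1)\bar\eta^3$.
Since $S(\Theta)\ge0$, we also have
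$\bar\eta\le\eta_0+Ce^{-2\lambda R}<2\eta_0$. Finally, (\ref{T}) and
(\ref{B}) give $\|a\|\le\frac12$. Thus all bounds in (\ref{boot})
improve. By continuity the solution is global and satisfies
(\ref{boot}). From $\dot\Theta\ge\bar\eta/2$ and (\ref{lower}) we get
$\Theta\to\infty$.

\medskip
In both cases $a$ and $\Theta$ are smooth. Indeed, locally in the scale
of H\"older spaces, the terms $S,Q,B_1,B_2$ lose at most one derivative.
The convolution operators which produce $a$ and $\Theta$ from them gain
every amount less than $\alpha$. As $\alpha>1$, this can be iterated.
Hence (\ref{polar}) holds classically for $\tau\ge R+1$. \eop

{\em Proof of Theorem \ref{counter}(ii).} Let $u$ and $f$ be as in (i).
We remove $f$ by adding a variable which serves as a clock. For $c>0$
let $\zeta$ solve $\partial_t^\alpha(\zeta-1)+c\zeta=0$, $\zeta(0)=1$.
This is the Mittag-Leffler function $E_\alpha(-ct^\alpha)$. It tends to
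zero, and $\zeta'<0$ for small $t>0$. Since $g_{\alpha-1}$ is of
strictly positive type,
\[
\zeta(t)^2-1=-2c\int_0^t\zeta\,(g_{\alpha-1}*\zeta)<0,\qquad t>0 .
\]
Hence there is $t_0>0$ such that $\zeta'<0$ on $(0,t_0]$,
$\zeta(t_0)>0$, and $\zeta(t)<\zeta(t_0)$ for all $t>t_0$. By scaling,
we can take $c$ so small that $f$ is supported in $(0,t_0)$.

Let $\mathsf t:(\zeta(t_0),1)\to(0,t_0)$ be the inverse of $\zeta$. For
$w\in\R^2$ and $\zeta(t_0)<z<1$ put
\[
W_1(w,z)=-f(\mathsf t(z))\cdot\big(w-u(\mathsf t(z))\big)
+\int_{\mathsf t(z)}^\infty f\cdot u'\,dt .
\]
This function vanishes for $z$ near $\zeta(t_0)$ and is constant for $z$
near $1$. Extend it by these values to $\R^3$. Then
$\nabla_wW_1=-f(t)$ and $\partial_zW_1=0$ at $(u(t),\zeta(t))$ for all
$t\ge0$. So $(u,\zeta)$ solves the equation without source, with initial
value $(0,0,1)$ and potential
\[
W(w,z)=\tfrac14(|w|^2-1)^2+\tfrac c2z^2+W_1(w,z).
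\]
On the closure of the orbit we have $\partial_zW=cz$. So the critical
points in this closure lie in the plane $z=0$, near which $W_1$
vanishes. \eop

{\em Proof of Theorem \ref{counter}(iii).} Let
$W(x,y)=\frac12(y-x^2)^2$ and $u_0=(0,\frac12)$. The equilibria form a
parabola, and $u_0$ is the centre of curvature at its vertex. Choose a
smooth curve $\underline u=(x,y)$ with $x\ge0$ which equals $u_0$ for
small $t$ and, for large $\tau=\log t$, is given by
\[
x=\tau^{-1},\qquad
y=x^2+c_\alpha\Lambda^{-1}\big(\tfrac12-2\tau^{-2}\big).
\]
Here $c_\alpha>0$. By Lemma \ref{logtime}, for large $\tau$ the two
components of $\Lambda\big(\partial_t^\alpha(\underline u-u_0)+\nabla
W(\underline u)\big)$ are
\begin{align*}
\cL x+4c_\alpha\tau^{-3}&=-\tau^{-2}\int_0^\infty\sigma k\,d\sigma
+O(\tau^{-3}),\\
\cL y+c_\alpha y-2c_\alpha\tau^{-2}&=-c_\alpha\tau^{-2}+O(\tau^{-3}).
\end{align*}
Both are negative. We modify $\underline u$ on a bounded interval,
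keeping it smooth for $t>0$ and $x\ge0$, so that it equals
$u_0-(0,g_{1+\alpha}(t))$ for small $t$. This does not affect the
expansions above. For small $t$ it gives $\partial_t^\alpha(\underline
u-u_0)+\nabla W(\underline u)=(0,y-1)$, which is nonpositive. So there
is $f\in C_0^\infty((0,\infty);\R^2)$ with
\[
\partial_t^\alpha(\underline u-u_0)+\nabla W(\underline u)\le f
\quad\mbox{componentwise, for all }t>0 .
\]
For large $R$, the constant $\overline u=(R,R^2)$ satisfies $\overline
u\ge\underline u$ and
\[
\partial_t^\alpha(\overline u-u_0)+\nabla W(\overline u)
=g_{1-\alpha}(t)\,(\overline u-u_0)\ge f .
\]

We have $W_{xy}\le0$ for $x\ge0$. So for large $K$, the map $w\mapsto
Kw-\nabla W(w)$ preserves order on a rectangle containing both curves.
For $\alpha<1$ the inverse of $\partial_t^\alpha+K$ has a nonnegative
kernel \cite[Section 4]{Pr}. Monotone iteration therefore gives a global
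solution with $\underline u\le u\le\overline u$.

By Step 2 of Section 6, Theorem \ref{abstract} applies to $u$ with
$V=H=\R^2$. So $u$ converges to a point $(x_\infty,x_\infty^2)$. The
field $Z=(1,2x)$ satisfies $Z\cdot\nabla W=0$, and hence
\[
0=(u_\infty-u_0)\cdot Z(u_\infty)=2x_\infty^3 .
\]
Thus $u(t)\to0$, while its first component is at least $1/\log t$ for
large $t$. \eop

\begin{thebibliography}{99}
{\footnotesize
\bibitem{AF} Aizicovici, S.; Feireisl, E.: Long-time stabilization of
solutions to a phase-field model with memory. J. Evol. Equ. {\bf 1}
(2001), 69--84.
\bibitem{AN} Akagi, G.; Nakajima, Y.: Time-fractional gradient flows for
nonconvex energies in Hilbert spaces. arXiv:2501.08059.
\bibitem{CC} Caballero, M. E.; Chaumont, L.: Conditioned stable L\'evy
processes and the Lamperti representation. J. Appl. Probab. {\bf 43}
(2006), 967--983.
\bibitem{Ch} Chill, R.: On the \L ojasiewicz--Simon gradient inequality.
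J. Funct. Anal. {\bf 201} (2003), 572--601.
\bibitem{CF} Chill, R.; Fa\v sangov\'a, E.: Convergence to steady states
of solutions of semilinear evolutionary integral equations. Calc. Var.
Partial Differential Equations {\bf 22} (2005), 321--342.
\bibitem{vdD} van den Dries, L.: A generalization of the
Tarski--Seidenberg theorem, and some nondefinability results. Bull.
Amer. Math. Soc. {\bf 15} (1986), 189--193.
\bibitem{vdDM} van den Dries, L.; Miller, C.: Geometric categories and
o-minimal structures. Duke Math. J. {\bf 84} (1996), 497--540.
\bibitem{DYZ} Du, Q.; Yang, J.; Zhou, Z.: Time-fractional Allen--Cahn
equations: analysis and numerical methods. J. Sci. Comput. {\bf 85}
(2020), Paper No. 42.
\bibitem{FS} Fefferman, C.; Shvartsman, P.: Sharp finiteness principles
for Lipschitz selections. Geom. Funct. Anal. {\bf 28} (2018),
1641--1705.
\bibitem{FKW} Fritz, M.; Khristenko, U.; Wohlmuth, B.: Equivalence
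between a time-fractional and an integer-order gradient flow: the memory
effect reflected in the energy. Adv. Nonlinear Anal. {\bf 12} (2023),
20220262.
\bibitem{Gr} Grisvard, P.: {\em Elliptic problems in nonsmooth domains}.
Pitman, Boston, 1985.
\bibitem{HJ} Haraux, A.; Jendoubi, M. A.: Convergence of bounded weak
solutions of the wave equation with dissipation and analytic
nonlinearity. Calc. Var. Partial Differential Equations {\bf 9} (1999),
95--124.
\bibitem{Ku} Kurdyka, K.: On gradients of functions definable in
o-minimal structures. Ann. Inst. Fourier {\bf 48} (1998), 769--783.
\bibitem{Lo} \L ojasiewicz, S.: Une propri\'et\'e topologique des
sous-ensembles analytiques r\'eels. In: {\em Les \'equations aux
d\'eriv\'ees partielles} (Paris, 1962), 87--89, CNRS, Paris, 1963.
\bibitem{Ou} Ouhabaz, E. M.: {\em Analysis of heat equations on
domains}. Princeton University Press, Princeton, 2005.
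\bibitem{Pa} Palamodov, V. P.: Stability of motion and algebraic
geometry. Amer. Math. Soc. Transl. Ser. 2 {\bf 168} (1995), 5--20.
\bibitem{PS} Pol\'a\v cik, P.; Simondon, F.: Nonconvergent bounded
solutions of semilinear heat equations on arbitrary domains. J.
Differential Equations {\bf 186} (2002), 586--610.
\bibitem{Pr} Pr\"uss, J.: {\em Evolutionary integral equations and
applications}. Birkh\"auser, Basel, 1993.
\bibitem{QTY} Quan, C.; Tang, T.; Yang, J.: How to define
dissipation-preserving energy for time-fractional phase-field equations.
CSIAM Trans. Appl. Math. {\bf 1} (2020), 478--490.
\bibitem{SKM} Samko, S. G.; Kilbas, A. A.; Marichev, O. I.: {\em
Fractional integrals and derivatives}. Gordon and Breach, Yverdon, 1993.
\bibitem{Si} Simon, L.: Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems. Ann. of Math. {\bf
118} (1983), 525--571.
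\bibitem{TYZ} Tang, T.; Yu, H.; Zhou, T.: On energy dissipation theory
and numerical stability for time-fractional phase-field equations. SIAM
J. Sci. Comput. {\bf 41} (2019), A3757--A3778.
\bibitem{VZ08} Vergara, V.; Zacher, R.: Lyapunov functions and
convergence to steady state for differential equations of fractional
order. Math. Z. {\bf 259} (2008), 287--309.
\bibitem{VZ15} Vergara, V.; Zacher, R.: Optimal decay estimates for
time-fractional and other nonlocal subdiffusion equations via energy
methods. SIAM J. Math. Anal. {\bf 47} (2015), 210--239.
\bibitem{VZ17} Vergara, V.; Zacher, R.: Stability, instability, and
blowup for time fractional and other nonlocal in time semilinear
subdiffusion equations. J. Evol. Equ. {\bf 17} (2017), 599--626.
\bibitem{Z} Zacher, R.: Global strong solvability of a quasilinear
subdiffusion problem. J. Evol. Equ. {\bf 12} (2012), 813--831.
arXiv:1106.0686.

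}
\end{thebibliography}
\end{document}
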